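\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bx}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stanley's conjecture for 2-sums]{Stanley's conjecture holds for 2-sums of positroids, cographic, cotransversal and rank three matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that every matroid $h$-vector is a pure O-sequence, and He, Lai and Oh proved this for positroids. We prove it for every matroid built by direct sums and 2-sums from positroids, cographic matroids, cotransversal matroids, matroids of rank at most three and complete graphs. For a positroid, we show that the order ideal can be chosen to be shellable and to have the graded Betti numbers of the Stanley--Reisner ring.
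\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a simplicial complex, whose face numbers are recorded by the \newword{$h$-vector}. In 1977 Stanley proposed the following restriction on these vectors.

\begin{conjecture}[\cite{Stanley}]\label{con:stanley}
Every matroid $h$-vector is a pure O-sequence.
\end{conjecture}

The conjecture was proved for cographic matroids by Chari \cite{Chari} and Merino \cite{Merino}, for lattice path matroids by Schweig \cite{Schweig}, for cotransversal matroids by Oh \cite{Oh13}, and for positroids by He, Lai and Oh \cite{HLO}. It is also known for paving matroids \cite{MNRV}, for internally perfect matroids \cite{Dall}, in rank three and corank two \cite{HSZ,DKK}, in rank four \cite{KS}, and for series extensions of matroids of rank two \cite{CKV}. Corry, Dochtermann, McClain, Perkinson and Yi \cite{CDMPY} proved it for matroids with a cycle system. They also showed that certain 2-sums preserve cycle systems, which settles graphs with no $K_{3,3}$ minor. All matroids with a cycle system are regular \cite{DHMOX}. Oh \cite{Oh26} has since given a more general criterion that recovers several of the earlier cases.

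In this paper we extend the theorem of He, Lai and Oh to the smallest class $\K$ that is closed under direct sums and 2-sums and contains
\begin{center}
all positroids, all cographic matroids, all cotransversal matroids,\\
all matroids of rank at most three, and the graphic matroids $M(K_n)$.
\end{center}
Theorem~\ref{thm:main} proves Conjecture~\ref{con:stanley} for $\K$, with no restriction on the number of summands or on the elements along which they are glued. The class contains all series extensions of cotransversal matroids and of matroids of rank three. It also contains all binary matroids with no $F_7^*$ or $M(K_{3,3})$ minor. A small member is the 2-sum of two Fano matroids, which has rank five and is not a gammoid, not regular and not paving. For positroids themselves we get a stronger conclusion (Theorem~\ref{thm:positroid}). We do not settle the conjecture for all gammoids, and Proposition~\ref{prop:limit} shows that our main construction cannot do so.

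To handle 2-sums, we attach to a matroid a nested family of order ideals, one for each weighting of its elements. Most of these families come from a matroid version of the linkage matching fields of Sturmfels and Zelevinsky \cite{SZ}. The passage from such a field to an Artinian ideal is modelled on the polarizations and rainbow ideals of Almousa, Fl{\o}ystad and Lohne \cite{AFL}. For cographic matroids it gives the known parking function ideals \cite{PS,MS}. Our field for positroids uses the non-crossing matchings of \cite{HLO}, and in rank three we use the decomposition along a basis from \cite{KS}.

\section{Preliminary}

We write $A\setminus a$ and $A\cup a$ when a single element is removed or added. We set $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$, and $|a|$ is the sum of the entries of a vector $a$. A matroid $M$ has ground set $E$ and corank $d=|E|-\rk M$. A \newword{cobasis} is a basis of the dual $M^*$, so it has $d$ elements. For standard facts on matroids we refer to \cite{Oxley}.

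\subsection{Positroids and 2-sums}

A matroid is a \newword{positroid} if, for some identification of its ground set with $[n]$, it is represented by a real matrix of full row rank with nonnegative maximal minors. Every matroid of rank at most two is a positroid. We need only the following facts.

\begin{theorem}[\cite{Oh11,ARW}]\label{thm:intervals}
Positroids on $[n]$ are closed under duality and under cyclic rotation of $[n]$. In a positroid of rank $d$, a set $X$ of size $d$ is a basis if and only if $|X\cap V|\le\rk V$ for every cyclic interval $V$.
\end{theorem}

Suppose $M_1$ and $M_2$ share exactly one element $p$, which is neither a loop nor a coloop in either of them. Their \newword{2-sum} $M_1\oplus_2M_2$ has ground set $(E_1\cup E_2)\setminus p$ and corank $d_1+d_2-1$. Its independent sets are the unions $I_1\cup I_2$, where $I_i$ is independent in $M_i\setminus p$ and $I_1,I_2$ do not both span $p$. A 2-sum with $U_{1,3}$ adds a parallel element, and a 2-sum with $U_{2,3}$ adds an element in series. Every matroid is built by direct sums and 2-sums from copies of its 3-connected minors.

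\subsection{Weights and the $h$-vector}

For a vector of \newword{weights} $w\in\N^E$, put
\[
K_M(w)=\sum_{I\text{ independent}}\ \prod_{e\in I}t^{w_e}\prod_{e\notin I}(1-t^{w_e}),
\qquad h_M(w)=\frac{K_M(w)}{(1-t)^d}.
\]
For a minor of $M$ we use the restriction of $w$. When all weights are $1$, the coefficients of $h_M(w)$ form the $h$-vector of $M$. If $p$ is not a loop, then
\begin{equation}\label{eq:dc}
K_M=K_{M\setminus p}-t^{w_p}L,\qquad\text{where } L=K_{M\setminus p}-K_{M/p}.
\end{equation}
Here $L$ is the part of the sum $K_{M\setminus p}$ that comes from the independent sets spanning $p$.

\begin{remark}\label{rem:coloops}
Deleting a coloop does not change $h_M$. It preserves each of the five families that generate $\K$, and it commutes with direct sums and 2-sums. These sums create no coloops. So we assume from now on that $M$ has no coloops, although a deletion $M\setminus p$ may have some.
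\end{remark}

\subsection{Order ideals and pure O-sequences}

We identify monomials with their exponent vectors. An \newword{order ideal} is a finite, possibly empty, set $\Gamma\subseteq\N^d$ that is closed under decreasing coordinates. Its generating function is $\sum_{a\in\Gamma}t^{|a|}$. It is \newword{pure} if its maximal elements all have the same degree, and then the coefficients of its generating function form a \newword{pure O-sequence}. Following Chari \cite{Chari}, a pure order ideal is \newword{shellable} if it can be partitioned into a sequence of intervals, each ending at a maximal element, such that every initial union is an order ideal.

\begin{definition}\label{def:flexible}
A \newword{realization} of $(M,w)$ is an order ideal $\Gamma\subseteq\N^d$ with generating function $h_M(w)$ whose maximal elements have degree $|w|-d$. When $w_p=1$, it is \newword{pointed at $p$} if its elements with first coordinate zero have generating function $h_{M\setminus p}(w)$.

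The matroid $M$ is \newword{flexible} if, for each $p\in E$, there are realizations $\Gamma(w)$ of $(M,w)$ for all $w\in\N^E$ such that
\begin{enumerate}
\item $\Gamma(w)\subseteq\Gamma(w')$ whenever $w\le w'$, and
\item $\Gamma(w)$ is pointed at $p$ whenever $w_p=1$.
\end{enumerate}
\end{definition}

Taking all weights equal to $1$ shows that a flexible matroid satisfies Conjecture~\ref{con:stanley}.

\subsection{The Stanley--Reisner ideal}\label{sec:SR}

Let $\Bbbk$ be a field and $A=\Bbbk[x_e:e\in E]$, and write $x^D=\prod_{e\in D}x_e$. The \newword{Stanley--Reisner ideal} of $M$ is
\[
I_M=(x^D: D\text{ a circuit of }M)=\bigcap_{X\text{ a cobasis}}(x_e:e\in X).
\]
The ring $A/I_M$ is Cohen--Macaulay of codimension $d$. The numerator of its $\mathbb Z^E$-graded Hilbert series becomes $K_M(w)$ when the $e$-th variable is replaced by $t^{w_e}$. Since $M$ has no coloops, the last module in its minimal free resolution is generated in multidegree $(1,\dots,1)$ \cite{Stanley}. Indeed, by Hochster's formula a multidegree in homological degree $d$ is a subset of nullity $d$, and $E$ is the only one.

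We use two more standard results. The Eagon--Reiner theorem \cite{ER} says that a squarefree monomial ideal has a Cohen--Macaulay quotient if and only if its Alexander dual has a linear resolution. The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Eisenbud} implies the following. Over a polynomial ring in $d$ variables, a graded complex $0\to F_d\to\dots\to F_0$ of finitely generated free modules with homology of finite length has no homology in positive degrees.

\section{The main result}

We first show that flexibility is preserved by direct sums and 2-sums. After that we prove that the five families generating $\K$ are flexible.

\subsection{Gluing order ideals}

\begin{lemma}\label{lem:glue}
Let $M=M_1\oplus_2M_2$ be a 2-sum along $p$, and fix weights $u$ on $E_1\setminus p$ and $v$ on $E_2\setminus p$. Let $\Gamma_1(0)\subseteq\Gamma_1(1)\subseteq\cdots$, where $\Gamma_1(k)$ realizes $M_1$ with the weights $u$ and $w_p=k$. Let $\Gamma_2$ realize $M_2$ with the weights $v$ and $w_p=1$, and be pointed at $p$. Then
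\[
\Gamma=\{(a,b): a\in\Gamma_1(k)\text{ and }(k,b)\in\Gamma_2\text{ for some }k\}
\]
is a realization of $(M,(u,v))$. If every $\Gamma_1(k)$ is pointed at $q\in E_1\setminus p$, then so is $\Gamma$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is a finite union of products of order ideals, so it is an order ideal. Let $a\in\Gamma_1(k)$ and $(k,b)\in\Gamma_2$. Choose a maximal $(k',b')\ge(k,b)$ in $\Gamma_2$, and then a maximal $a'\ge a$ in $\Gamma_1(k')$. The element $(a',b')\in\Gamma$ has degree
\[
(|u|+k'-d_1)+(|v|+1-d_2-k')=|u|+|v|-d.
\]
So the maximal elements of $\Gamma$ have the required degree.

Let $L_i$ be the polynomial $L$ of \eqref{eq:dc} for $M_i$. For each $b$ with $(0,b)\in\Gamma_2$, let $\ell(b)$ be the largest $k$ with $(k,b)\in\Gamma_2$. The hypotheses on $\Gamma_2$ say that
\[
(1-t)^{d_2-1}\sum_bt^{|b|}=K_{M_2\setminus p},\qquad
(1-t)^{d_2-1}\sum_bt^{|b|}(1-t^{\ell(b)+1})=K_{M_2\setminus p}-tL_2.
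\]
Hence $(1-t)^{d_2-1}\sum_bt^{|b|+\ell(b)}=L_2$. The fibre of $\Gamma$ over $b$ is $\Gamma_1(\ell(b))$. So $(1-t)^d$ times the generating function of $\Gamma$ is
\[
(1-t)^{d_2-1}\sum_bt^{|b|}\bigl(K_{M_1\setminus p}-t^{\ell(b)}L_1\bigr)=K_{M_1\setminus p}K_{M_2\setminus p}-L_1L_2 .
\]
This equals $K_M$, by the description of the independent sets of a 2-sum. For the last claim, apply the same computation to the elements with first coordinate zero, with $M_1\setminus q$ in place of $M_1$.
\end{proof}

\begin{proposition}\label{prop:sums}
Direct sums and 2-sums of flexible matroids are flexible.
\end{proposition}

\begin{proof}
For a direct sum, take products of order ideals. For a 2-sum along $p$, let $q$ be an element, say of $M_1$. Apply Lemma~\ref{lem:glue} to a family for $M_1$ pointed at $q$ and a family for $M_2$ pointed at $p$. The formula for $\Gamma$ shows that it increases with the weights.
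\end{proof}

\subsection{From labels to order ideals}

Let $Z$ be a set of size $d+1$ that contains a cobasis. Then $Z$ contains a unique circuit $C(Z)$ of $M^*$, and $Z\setminus f$ is a cobasis exactly when $f\in C(Z)$.

\begin{definition}\label{def:linkage}
Suppose a bijection $\lambda_X\colon X\to[d]$ is given for every cobasis $X$. We call $\lambda_X(e)$ the \newword{label} of $e$ in $X$. Two elements $f,g\in C(Z)$ are \newword{linked} if $\lambda_{Z\setminus f}$ and $\lambda_{Z\setminus g}$ agree on $Z\setminus\{f,g\}$. In that case $\lambda_{Z\setminus f}(g)=\lambda_{Z\setminus g}(f)$. We call $\lambda$ a \newword{linkage field} for $M$ if, for every $Z$, the linked pairs form a connected graph on $C(Z)$. It is \newword{pointed at $p$} if $p$ has label $1$ in every cobasis that contains it.
\end{definition}

For uniform matroids this is the linkage axiom of \cite{SZ}. Let $\tilde A=\Bbbk[x_{e,j}:e\in E,\ j\in[d]]$. We grade it by $\mathbb Z^E$ so that the map $\pi\colon\tilde A\to A$, $x_{e,j}\mapsto x_e$, preserves degrees. Given a linkage field, put
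\[
P_X=(x_{e,\lambda_X(e)}:e\in X),\qquad J=\bigcap_{X\text{ a cobasis}}P_X .
\]

\begin{lemma}\label{lem:polar}
The rings $\tilde A/J$ and $A/I_M$ have the same $\mathbb Z^E$-graded Betti numbers. The ideal $J$ has one minimal generator $m_D=\prod_{e\in D}x_{e,c_D(e)}$ for each circuit $D$ of $M$, and
\begin{equation}\label{eq:colour}
c_D(e)=\lambda_X(e)\quad\text{for every cobasis $X$ with }X\cap D=\{e\}.
\end{equation}
In particular, $\lambda_X(e)$ depends only on $e$ and on the hyperplane of $M^*$ spanned by $X\setminus e$.
\end{lemma}

\begin{proof}
Let $\theta$ be the sequence of linear forms $x_{e,j}-x_{e,1}$ with $j>1$, which generates $\ker\pi$. The Alexander dual $Q$ of $J$ is generated by the monomials $q_X=\prod_{e\in X}x_{e,\lambda_X(e)}$. Its image $\pi(Q)$ is the Alexander dual of $I_M$, so $\pi(Q)$ has a linear resolution. The syzygies of $\pi(Q)$ are therefore generated by the relations
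\[
x_f\cdot x^{Z\setminus f}=x_g\cdot x^{Z\setminus g},\qquad f,g\in C(Z).
\]
By connectivity, the relations in which $f$ and $g$ are linked suffice. Each of those lifts to the relation $x_{f,j}\,q_{Z\setminus f}=x_{g,j}\,q_{Z\setminus g}$, where $j=\lambda_{Z\setminus f}(g)$. Since all syzygies lift, $\operatorname{Tor}_1^{\tilde A}(\tilde A/Q,A)=0$. This module is the first Koszul homology of $\theta$ on $\tilde A/Q$, so $\theta$ is a regular sequence on $\tilde A/Q$. Thus $Q$ has a linear resolution, and $\tilde A/J$ is Cohen--Macaulay of codimension $d$.

We have $\prod_X\pi(P_X)\subseteq\pi(J)\subseteq I_M$, so $\pi(J)$ also has codimension $d$. Hence $\theta$ is regular on $\tilde A/J$. It follows that $A/\pi(J)$ is Cohen--Macaulay with the same multiplicity as $\tilde A/J$, namely the number of cobases. This is also the multiplicity of $A/I_M$. So the submodule $I_M/\pi(J)$ of $A/\pi(J)$ has smaller dimension, and it must be zero. Therefore $\pi(J)=I_M$, and the Betti numbers agree.

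The form of the generators follows. If $X\cap D=\{e\}$, then $m_D\in P_X$ forces \eqref{eq:colour}. For the last claim, let $D$ be the complement of the hyperplane.
\end{proof}

For $w\in\N^E$, let $J_w\subseteq R=\Bbbk[y_1,\dots,y_d]$ be the ideal generated by the monomials
\[
\prod_{e\in D}y_{c_D(e)}^{\,w_e},\qquad D\text{ a circuit of }M.
\]
Let $\Gamma_\lambda(w)$ be the set of monomials outside $J_w$. We write $\Gamma_\lambda$ when all weights are $1$.

\begin{proposition}\label{prop:linkage}
The set $\Gamma_\lambda(w)$ is a realization of $(M,w)$, and it increases with $w$. If $\lambda$ is pointed at $p$ and $w_p=1$, then $\Gamma_\lambda(w)$ is pointed at $p$. If all weights are $1$, then $R/J_w$ and $A/I_M$ have the same graded Betti numbers.
\end{proposition}

\begin{proof}
It is clear that $\Gamma_\lambda(w)$ increases with $w$. Map $\tilde A$ to $R$ by $x_{e,j}\mapsto y_j^{w_e}$, so that $J_w=JR$. Every $\lambda_X$ takes the value $j$, so $\prod_{e\in E}x_{e,j}\in J$. Hence $J_w$ contains a power of each $y_j$, and $\Gamma_\lambda(w)$ is finite.

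Let $F$ be the minimal $\mathbb Z^E$-graded free resolution of $\tilde A/J$, which has length $d$. The complex $F\otimes R$ is graded, with a generator of multidegree $\sigma$ placed in degree $w\cdot\sigma$. It is split exact at each prime not containing $J_w$, so its homology has finite length. By the acyclicity lemma it resolves $R/J_w$. This resolution is minimal if all weights are positive, which proves the claim on Betti numbers.

By Lemma~\ref{lem:polar} and Section~\ref{sec:SR}, the Hilbert series of $R/J_w$ is $K_M(w)/(1-t)^d$, and $F_d\otimes R$ is generated in degree $|w|$. So $\operatorname{Tor}_d^R(R/J_w,\Bbbk)$ lies in degree $|w|$, and the socle of $R/J_w$ lies in degree $|w|-d$. The socle is spanned by the maximal elements of $\Gamma_\lambda(w)$. Thus we have a realization.

Now let $\lambda$ be pointed at $p$. If $p\in D$, then $c_D(p)=1$. If $p\notin D$, then $p$ is a non-loop of $M^*$ in the hyperplane $E\setminus D$. We may then choose $X\ni p$ in \eqref{eq:colour}, so $c_D$ never takes the value $1$. Consequently the set $\Lambda=\{b:(0,b)\in\Gamma_\lambda(w)\}$ is the same for all $w_p\ge1$, and $\Gamma_\lambda(w)$ agrees with $\N\times\Lambda$ in degrees below $w_p$. As $w_p\to\infty$, the polynomial $K_M(w)$ tends coefficientwise to $K_{M\setminus p}(w)$. So $\Lambda$ has generating function $K_{M\setminus p}(w)/(1-t)^{d-1}=h_{M\setminus p}(w)$.
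\end{proof}

\subsection{Four families with linkage fields}

In the next three lemmas we use any convenient set of $d$ labels. To be pointed at $p$ then means that the label of $p$ is constant.

\begin{lemma}\label{lem:positroid}
A positroid $M$ has a linkage field pointed at any given element $p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:intervals} we may assume that $M^*$ is a positroid on $[n]$ and that $p=1$. All ranks in this proof are taken in $M^*$. Let $X_0$ be its lexicographically first basis, so that $|X_0\cap[1,m]|=\rk[1,m]$ for all $m$. Given a set $X$, form a word by scanning $e=1,\dots,n$. At each step write an opening parenthesis if $e\in X_0$, and after that a closing parenthesis if $e\in X$. For a cobasis $X$ this word is balanced. Matching its parentheses gives a bijection $\lambda_X\colon X\to X_0$, and $\lambda_X(1)=1$ whenever $1\in X$.

Fix $Z$, and put $C=C(Z)$ and $\delta(V)=|Z\cap V|-|X_0\cap V|$. It is enough to link each $f\in C$ with $f<\max C$ to a larger element of $C$. The set $Z\cap[1,f]$ is independent, so $\delta([1,f])\le0$, whereas $\delta([n])=1$. Let $e>f$ be smallest with $\delta((f,e])=1$. Then $e\in Z$, and the part of the word of $Z$ between the closing parentheses of $f$ and $e$ is balanced. Erasing either of these two parentheses gives the same matching of all the other closing parentheses. So $f$ and $e$ are linked, provided that $e\in C$.

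Suppose that $e\notin C$. By Theorem~\ref{thm:intervals} there is a cyclic interval $V$ with $|(Z\setminus e)\cap V|>\rk V$. Since $Z$ has nullity one, we get
\[
C\subseteq V,\qquad e\notin V,\qquad |Z\cap V|=\rk V+1 .
\]
Thus $V$ ends at some $m$ with $f\le m<e$. The choice of $e$ gives $\delta((f,m])\le0<\delta((m,e])$.

If $V$ contains $[1,m]$, then it is disjoint from $(m,e]$. The nullity of $Z$ and submodularity give
\[
|Z\cap(m,e]|\le\rk(V\cup(m,e])-\rk V\le\rk[1,e]-\rk[1,m]=|X_0\cap(m,e]|,
\]
which contradicts $\delta((m,e])>0$. Otherwise $V=[l,m]$ with $l\le f$, and submodularity gives
\[
\rk[l,m]-\rk[l,f]\ge\rk[1,m]-\rk[1,f]=|X_0\cap(f,m]|\ge|Z\cap(f,m]|.
\]
Hence $|Z\cap[l,f]|>\rk[l,f]$. This forces $C\subseteq[l,f]$, which contradicts $f<\max C$.
\end{proof}

As an example, let $M$ be the positroid of rank three on $[5]$ whose only non-basis is $123$. Here $X_0=12$. The circuits $123$, $1245$, $1345$ and $2345$ give the generators $y_1y_2^2$, $y_1^3y_2$, $y_1^4$ and $y_2^4$. The maximal monomials outside this ideal are $y_1^3$, $y_1^2y_2$ and $y_2^3$, and we recover the $h$-vector $(1,2,3,3)$.

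\begin{lemma}\label{lem:cotransversal}
A cotransversal matroid $M$ has a linkage field pointed at any given element $p$.
\end{lemma}

\begin{proof}
The transversal matroid $M^*$ has a presentation by $d$ sets. So there are sets $T_e\subseteq[d]$ such that $X$ is a cobasis exactly when it has a \newword{matching}, that is, a bijection $\mu\colon X\to[d]$ with $\mu(e)\in T_e$ for all $e$. We may assume $1\in T_p$. Choose generic real costs $\gamma(e,j)$, with $\gamma(p,1)$ so negative that a cheapest matching sends $p$ to $1$ whenever this is possible. Let $\lambda_X$ be the cheapest matching of $X$.

We first check that $\lambda$ is a linkage field. Fix $Z$ and $g\in C(Z)$, and let $\mu=\lambda_{Z\setminus g}$. For distinct $u\in Z$ and $v\in Z\setminus g$ with $\mu(v)\in T_u$, draw an arc $u\to v$ of length $\gamma(u,\mu(v))-\gamma(v,\mu(v))$. It stands for $u$ taking over the label of $v$. Matchings of $Z\setminus f$ correspond to disjoint unions of a path from $g$ to $f$ and some cycles, and the total length is the change in cost. Cycles have positive length, since $\mu$ is cheapest. So $\lambda_{Z\setminus f}$ is given by the shortest path from $g$ to $f$. Its initial segments are also shortest paths. Hence its vertices lie in $C(Z)$, and consecutive ones are linked.

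Next, in each cobasis containing $p$, exchange the label of $p$ with the label $1$. The resulting labelling $\lambda'$ is pointed at $p$, and we claim that it is still a linkage field. If $f,g\ne p$ are linked for $\lambda$, then the same exchange is applied to $\lambda_{Z\setminus f}$ and $\lambda_{Z\setminus g}$, so they remain linked. This settles the case $p\notin C(Z)$.

Suppose $p\in C(Z)$, and let $u$ have label $1$ in $Z\setminus p$. Replacing $u$ by $p$ gives a matching of $Z\setminus u$, so $u\in C(Z)$ and $\lambda_{Z\setminus u}(p)=1$. Both $\lambda_{Z\setminus u}$ and $\lambda_{Z\setminus p}$ restrict to the cheapest matching of $Z\setminus\{p,u\}$ onto $\{2,\dots,d\}$. So $p$ and $u$ are linked for both $\lambda$ and $\lambda'$. Let $f\ne u$ be linked to $p$ for $\lambda$, and put $i=\lambda_{Z\setminus p}(f)$. Then $\lambda'_{Z\setminus f}$ sends $(p,u)$ to $(1,i)$, while $\lambda'_{Z\setminus u}$ sends $(p,f)$ to $(1,i)$. Both agree with $\lambda_{Z\setminus p}$ elsewhere. So $f$ is linked to $u$ for $\lambda'$, and the graph on $C(Z)$ stays connected.
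\end{proof}

\begin{lemma}\label{lem:graphs}
If $M$ is cographic or $M=M(K_n)$, then $M$ has a linkage field pointed at any given element $p$.
\end{lemma}

\begin{proof}
Let $M^*=M(G)$ with $G$ connected, and let $v$ be an end of $p$. Label each edge of a spanning tree by its end farther from $v$. The label of $p$ is constant. Two consecutive edges of the cycle $C(Z)$ are linked if they meet at a vertex other than the one nearest to $v$ in $Z$. These links connect $C(Z)$.

Now let $M=M(K_n)$ with $n\ge3$, and let $v$ be a vertex not on $p$. The labels will be the edges not at $v$. Let $X$ be the complement of a spanning tree $T$. An edge of $X$ not at $v$ is its own label, so the label of $p$ is constant. An edge $vu\in X$ is labelled by the first edge of the path in $T$ from $u$ to $v$. This is a bijection. The complement of $Z$ is a spanning forest with two components. If $U$ is the component avoiding $v$, then $C(Z)$ consists of the edges leaving $U$. The edges $vu$ and $vu'$ are linked whenever $uu'$ is a forest edge in $U$. Any other edge leaving $U$ at $u$ is linked to $vu$. These links connect $C(Z)$.
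\end{proof}

Combining these lemmas with Proposition~\ref{prop:linkage} gives the following.

\begin{corollary}\label{cor:four}
Positroids, cotransversal matroids, cographic matroids and the matroids $M(K_n)$ are flexible.
\end{corollary}

Pointed fields also behave well under deletion and contraction, which lets us say more about positroids.

\begin{lemma}\label{lem:minors}
Let $\lambda$ be a linkage field pointed at $p$, and let $P$ be the parallel class of $p$ in $M^*$. The cobases containing $p$ induce a linkage field $\lambda'$ for $M\setminus P$, with labels $2,\dots,d$. The cobases avoiding $P$, if there are any, induce a linkage field $\lambda''$ for $M/P$. Moreover,
\[
\Gamma_\lambda=\bigl(\{0,\dots,|P|-1\}\times\Gamma_{\lambda'}\bigr)\ \sqcup\ \bigl((|P|,0,\dots,0)+\Gamma_{\lambda''}\bigr),
\]
where the second part is empty if no cobasis avoids $P$.
\end{lemma}

\begin{proof}
Neither minor has coloops. The claim about $\lambda''$ is immediate. If $p\in C(Z)$, then $p$ can be linked only to the element with label $1$ in $Z\setminus p$. Removing $p$ therefore leaves a connected graph, which proves the claim about $\lambda'$.

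If $f\in P\setminus p$ lies in a cobasis $X$, then $C(X\cup p)=\{p,f\}$, and so $\lambda_X(f)=1$. Every circuit $D$ of $M$ contains $P$ or avoids it. In the first case its generator in $R$ is divisible by $y_1^{|P|}$. In the second case \eqref{eq:colour} shows that its generator is the one given by $\lambda'$, which does not involve $y_1$. This yields the first part of the union. It also shows that the colon ideal by $y_1^{|P|}$ is obtained by giving weight $0$ to $P$. Setting $x_{f,j}=1$ for all $f\in P$ turns $J$ into $\bigcap_{X\cap P=\emptyset}P_X$, which yields the second part.
\end{proof}

\begin{theorem}\label{thm:positroid}
The $h$-vector of a positroid $M$ is the degree sequence of a shellable pure order ideal. The monomials outside it span an ideal with the same graded Betti numbers as $I_M$.
\end{theorem}

\begin{proof}
Take $\Gamma_\lambda$ for the field of Lemma~\ref{lem:positroid}. By Proposition~\ref{prop:linkage} only shellability remains. In this field $\lambda_X(e)$ depends only on $\{f\in X:f\le e\}$. We show by induction on $|E|$ that $\Gamma_\lambda$ is shellable for every linkage field with this property. The case $E=\emptyset$ is trivial. Otherwise, after renaming labels, the field is pointed at the first element. The fields $\lambda'$ and $\lambda''$ of Lemma~\ref{lem:minors} inherit the property. List the intervals of a shelling of $\Gamma_{\lambda'}$, each multiplied by $\{0,\dots,|P|-1\}$, and then the translated intervals of a shelling of $\Gamma_{\lambda''}$. All of them end in degree $|E|-d$, and every initial union is an order ideal.
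\end{proof}

\subsection{Rank three}

Here we construct the order ideals directly. Their corners will be piecewise linear functions of the weights.

\begin{proposition}\label{prop:three}
Every matroid of rank at most three is flexible.
\end{proposition}

\begin{proof}
Loops, $U_{1,3}$ and matroids of rank at most two are positroids. So by Proposition~\ref{prop:sums} and Corollary~\ref{cor:four} we may assume that $M$ is simple, connected, of rank three, and not a positroid. Fix $p\in E$.

\smallskip\noindent\emph{Choosing a basis.}
Call a line \newword{long} if it has at least three points. The \newword{sides} of a basis are the three lines spanned by two of its points. We claim that some basis $B$ avoids $p$ and does not have exactly one long side. If two long lines meet in a point other than $p$, take that point and one more point other than $p$ from each line. Otherwise, being equal or on a common long line is an equivalence relation on $E\setminus p$. If there are at least three classes, then points from three different classes form a basis with no long side. If there are fewer, then $M$ has at most two long lines. It can then be drawn on the boundary of a convex polygon with those lines as edges. This makes it a positroid, contrary to assumption.

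Write $B=\{b_1,b_2,b_3\}$ and $\alpha_i=w_{b_i}$, and let $s_1\le s_2\le s_3$ be these three weights in sorted order. Below, $\{i,j,l\}=\{1,2,3\}$. A point of $E\setminus B$ has \newword{type $i$} if it lies on the side $b_jb_l$, and it is \newword{inner} if it lies on no side. Order $E\setminus B$ so that the inner points come last.

\smallskip\noindent\emph{The pieces.}
Let $\bx{u_1,\dots,u_k}$ denote the box $\{a\in\N^k:a_m<u_m\text{ for all }m\}$, whose \newword{lengths} are the $u_m$. Put $\bx{u,v}_{\le}=\bx{\min(u,v),\max(u,v)}$. For each independent set $S\subseteq E\setminus B$ we define an order ideal $\Gamma_S\subseteq\N^S$. Let $\Gamma_\emptyset$ be a single point. Let $\Gamma_{\{e\}}$ be $\bx{\alpha_j+\alpha_l}$ if $e$ has type $i$, and $\bx{\alpha_1+\alpha_2+\alpha_3}$ if $e$ is inner. For $S=\{e<f\}$, take
\begin{enumerate}
\item[(a)] $\bx{\alpha_j,\alpha_l}_\le$ if both points have type $i$;
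\item[(b)] $\bx{\alpha_j,\alpha_l+\alpha_i}\cup\bx{\alpha_j+\alpha_l,\alpha_i}$ if $e$ has type $i$ and $f$ has type $j$;
\item[(c)] $\bx{\alpha_i,\alpha_j+\alpha_l}_\le$ if $f$ is inner and the line $ef$ contains $b_i$;
\item[(d)] $\bx{s_1,s_2+s_3}\cup\bx{s_1+s_2,s_3}$ if $f$ is inner and the line $ef$ avoids $B$.
\end{enumerate}
Rule (b) is symmetric in the two points, and in that case the line $ef$ avoids $B$. For $S=\{e<f<g\}$, take a box whose lengths are $\alpha_1,\alpha_2,\alpha_3$, assigned as follows.
\begin{enumerate}
\item[(e)] If the points have three different types, the point of type $i$ gets $\alpha_{i+1}$, with indices modulo $3$.
\item[(f)] If two points have type $i$ and one has another type, the two of type $i$ get their lengths from (a), and the remaining point gets $\alpha_i$.
\item[(g)] If $g$ is inner and the line $fg$ contains $b_i$, take
$\bx{\min(\alpha_j,\alpha_l),\ \min(\alpha_i,\max(\alpha_j,\alpha_l)),\ s_3}$.
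\item[(h)] If $g$ is inner and the line $fg$ avoids $B$, take $\bx{s_1,s_2,s_3}$.
\end{enumerate}
All these lengths are nondecreasing functions of $\alpha=(\alpha_1,\alpha_2,\alpha_3)$.

The generating function of $\Gamma_S$ is $h_{M_S}(\alpha)$, where $M_S=(M/S)|B$ has corank $|S|$. Indeed, in cases (b) and (d) we have $M_S=U_{1,3}$, and both functions equal
\[
(1-t^{\alpha_1+\alpha_2}-t^{\alpha_1+\alpha_3}-t^{\alpha_2+\alpha_3}+2t^{|\alpha|})/(1-t)^2 .
\]
In all other cases the circuits of $M_S$ are disjoint, and their weights are the lengths of the box.

\smallskip\noindent\emph{Compatibility.}
We claim that forgetting a coordinate $e$ maps $\Gamma_S$ into $\Gamma_{S\setminus e}$. For $|S|=1$ this is trivial. For $|S|=2$ we need every length given to a point of type $i$ to be at most $\alpha_j+\alpha_l$. This is clear in (a), (b) and (d). It holds in (c) because a line through an inner point and a point of type $i$ can meet $B$ only in $b_i$. In cases (e) and (f), the claim is read off from (a) and (b).

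In cases (g) and (h) the box is $\bx{u,v,s_3}$, where $u,v$ are $s_1,s_2$ in some order. Note that $s_2$ is at most the larger of any two of the three weights. We also have
\[
u\le\alpha_m\ \text{ if $b_m$ lies on $ef$ or $eg$},\qquad v\le\alpha_m\ \text{ if $b_m$ lies on $fg$}.
\]
In (g) the first inequality holds because $b_i$, being on $fg$, lies on neither $ef$ nor $eg$. These observations prove the claim for every pair that falls under (a) or (c). The sets in (b) and (d) contain both $\bx{s_1,s_2}$ and $\bx{s_2,s_1}$, which finishes the pair $\{e,f\}$. The set in (d) contains $\bx{s_2,s_3}$, which finishes the pairs containing $g$.

\smallskip\noindent\emph{Assembling the pieces.}
Let $\Gamma(w)$ consist of the vectors $a\in\N^{E\setminus B}$ for which
\[
S=\{e:a_e\ge w_e\}\text{ is independent}\quad\text{and}\quad(a_e-w_e)_{e\in S}\in\Gamma_S .
\]
By compatibility, $\Gamma(w)$ is an order ideal and increases with the weights outside $B$. It also increases with $\alpha$. Sorting the independent sets of $M$ by their part outside $B$ gives
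\begin{equation}\label{eq:basis}
K_M(w)=\sum_{S}K_{M_S}(\alpha)\prod_{e\in S}t^{w_e}\prod_{e\notin B\cup S}(1-t^{w_e}).
\end{equation}
So $\Gamma(w)$ has generating function $h_M(w)$. If $w_p=1$, then $a_p=0$ means $p\notin S$. The same formula for $M\setminus p$ shows that $\Gamma(w)$ is pointed at $p$, once the coordinate $p$ is listed first.

Finally, let $a$ be maximal in $\Gamma(w)$. Then $a_e=w_e-1$ outside $S$, and $(a_e-w_e)_{e\in S}$ is the top corner of one of the boxes defining $\Gamma_S$. If the lengths of that box add up to $|\alpha|$, then $|a|=|w|-d$, as required. There are only two other possibilities.

The first is that $S=\emptyset$ and some $\alpha_i$ is positive. Since $b_i$ is not a coloop, some $g\notin B$ lies off the side $b_jb_l$, and then $\Gamma_{\{g\}}$ is nonempty. The second is that $S$ consists of one or two points of type $i$ and $\alpha_i>0$. By the choice of $B$ there is a point $g$ of another type, and (b) or (f) gives $\Gamma_S\times\{0\}\subseteq\Gamma_{S\cup g}$. In both situations we can raise $a_g$ to $w_g$, which contradicts maximality.
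\end{proof}

For example, the Fano matroid has one point of each type and one inner point. With unit weights, the sets $S$ of sizes $0,1,2,3$ contribute $1$, $4t+4t^2+t^3$, $6t^2+9t^3$ and $3t^3$. Their sum gives the $h$-vector $(1,4,10,13)$.

\subsection{Stanley's conjecture for the class $\K$}

Proposition~\ref{prop:sums}, Corollary~\ref{cor:four} and Proposition~\ref{prop:three} show that every coloop-free member of $\K$ is flexible. With Remark~\ref{rem:coloops}, this proves our main result.

\begin{theorem}\label{thm:main}
Let $M$ be built by direct sums and 2-sums from positroids, cographic matroids, cotransversal matroids, matroids of rank at most three and the matroids $M(K_n)$. Then the $h$-vector of $M$ is a pure O-sequence. In particular, this holds if every 3-connected minor of $M$ belongs to one of these five families.
\end{theorem}

\begin{corollary}
Conjecture~\ref{con:stanley} holds for binary matroids with no $F_7^*$ or $M(K_{3,3})$ minor.
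\end{corollary}

\begin{proof}
By Seymour's splitter results \cite[Section 7]{Seymour} and Tutte's excluded minor theorems, a 3-connected matroid of this kind is cographic, $F_7$ or $M(K_5)$.
\end{proof}

Lemma~\ref{lem:glue} needs only one realization of its second summand. So two more of the known classes can be attached.

\begin{corollary}
Let $M\in\K$, and let each of $N_1,\dots,N_k$ be a 3-connected matroid with at least four elements that is paving or has rank four. Then Conjecture~\ref{con:stanley} holds for any matroid obtained by taking 2-sums of $M$ with $N_1,\dots,N_k$ along distinct elements of $M$.
\end{corollary}

\begin{proof}
It suffices to find, for each such matroid $N$ and each element $p$, a realization with unit weights that is pointed at $p$. We can then apply Lemma~\ref{lem:glue} repeatedly, since its output still increases with the weights of the remaining elements of $M$.

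Let $N$ be paving of rank $r$ and corank $d$. Then $N\setminus p$ and $N/p$ are paving and have no coloops. By \cite{MNRV} their $h$-vectors come from pure order ideals $\Gamma'\subseteq\N^{d-1}$ and $\Gamma''\subseteq\N^d$, of top degrees $r$ and $r-1$. All sets of size $r-1$ are independent in $N\setminus p$, so $\Gamma'$ contains every vector of degree at most $r-1$. Hence $(\{0\}\times\Gamma')\cup((1,0,\dots,0)+\Gamma'')$ is the required realization.

Let $N$ have rank four, and choose a basis $B$ avoiding $p$. Klee and Samper \cite{KS} construct a pure order ideal, with variables indexed by the elements outside $B$, in which all supports are independent and the monomials with support $S$ have generating function $t^{|S|}h_{(N/S)|B}$. The decomposition \eqref{eq:basis}, which holds in any rank, shows that this is a realization pointed at $p$.
\end{proof}

Positroids and cotransversal matroids are both gammoids, and every gammoid is obtained from a cotransversal matroid by deleting elements. Lemmas~\ref{lem:cotransversal} and~\ref{lem:minors} give Conjecture~\ref{con:stanley} when one element $p$ is deleted, because $M\setminus p$ differs from $M\setminus P$ only by coloops. We finish by showing that linkage fields do not survive arbitrarily many deletions.

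\begin{proposition}\label{prop:limit}
There is a transversal matroid with no linkage field.
\end{proposition}

\begin{proof}
Take $n$ ordered generic points in real projective $3$-space. For each pair $a,b$ of them, add a generic point $x_{ab}$ of the line $ab$. Let $M^*$ be the resulting matroid. The linear relations among the points have a basis with generic nonzero entries: one relation for each $x_{ab}$, and one expressing each original point after the fourth in terms of the first four. So $M$ is transversal.

Suppose that $M$ has a linkage field and that $n$ is large. By Ramsey's theorem, after renaming labels, there are original points $z<a<y<b<z'$ such that in any four of them the $k$-th smallest has label $k$. Put $x=x_{ab}$. The set $Z=\{z,a,x,y,z'\}$ is a circuit of $M^*$. Choose a spanning tree of linked pairs on $Z$, and colour each edge $fg$ by $\lambda_{Z\setminus f}(g)$. Then $\lambda_{Z\setminus f}(e)$ is the colour of the first edge on the path from $e$ to $f$. In particular, the four edges have different colours.

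By Lemma~\ref{lem:polar}, replacing $x$ by $b$ in a cobasis that contains $a$ and $x$ does not change the labels of its other two elements. So the path from $y$ to $z$ begins with colour $2$ and ends with colour $1$. Likewise, the path from $y$ to $z'$ begins with colour $3$ and ends with colour $4$. The tree is therefore a path $z,u,y,v,z'$ with $\{u,v\}=\{a,x\}$. The label of $y$ in $Z\setminus x$ is $3$, so $v=x$ and $u=a$. Hence $y$ has label $2$ in $\{z,x,y,z'\}$.

Now repeat the argument with $Z=\{z,b,x,y,z'\}$. This time the label of $y$ in $Z\setminus x$ is $2$, so $u=x$ and $v=b$. Hence $y$ has label $3$ in $\{z,x,y,z'\}$, a contradiction.
\end{proof}

This example limits only the method of linkage fields. We do not know whether every gammoid is flexible.

\end{document}
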